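# Confinement at nonzero vacuum angle from the long-distance properties of the θ = 0 vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed, on the basis of gradient flow simulations, that any nonzero vacuum angle θ destroys confinement, so that the strong CP problem does not arise. We examine this question for SU(N) lattice gauge theory at arbitrary bare coupling. Our only dynamical input is a mixing condition at θ = 0 in one finite box, probed with resolution ℓ. We prove that, throughout an explicit interval of real θ, it implies the area law, a linearly rising quark potential and exponential clustering, and that CP is violated at small θ ≠ 0. The string tension is at least c/ℓ² and the inverse correlation length at least c/ℓ, with constants independent of the lattice spacing. The condition holds at strong coupling. At weak coupling it is a form of the mass gap conjecture and remains an assumption.

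## 1 Introduction

The functional integral of Yang-Mills theory may be weighted by a phase $e^{i\theta Q}$, where $Q$ is the topological charge. This phase breaks CP, yet no electric dipole moment of the neutron has been found [1]. Why θ should be so small is the strong CP problem.

Nakamura and Schierholz [2] have argued that the theory removes the problem dynamically. They compute the gradient flow coupling in sectors of fixed $Q$ and transform it to the θ vacuum. They conclude that color is screened beyond a distance of order $1/|\theta|$, so that confinement requires θ = 0. The claim is maintained in [3]. It conflicts with the classic argument of Shifman, Vainshtein and Zakharov [4]. It also conflicts with simulations that find $\sigma(\theta)=\sigma(0)[1-0.0258(14)\,\theta^2+\dots]$ for the SU(3) string tension [5, 6]. Those simulations, however, assume analyticity at θ = 0, which is the point in dispute.

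Rigorous results leave the question open. At strong coupling, confinement follows from a cluster expansion [7]. At arbitrary coupling, strong mixing conditions give analyticity and clustering under small complex perturbations [8, 9]. This does not give an area law, and the perturbation must be small in the supremum norm, which is not uniform in the cutoff. Chatterjee [10] derived the area law at θ = 0 from exponential decay of correlations under arbitrary boundary conditions. His proof couples probability measures and does not apply to a complex weight.

In this work we show that a finite-size condition, implied by that of [10], gives confinement at real θ ≠ 0. The allowed range of θ is set by the mean absolute topological charge in the box, and no bound refers to the number of lattice points in it. To our knowledge this is the first proof of confinement in the four-dimensional SU(N) θ vacuum that does not require strong coupling. Wherever the condition holds, the mechanism of [2] is excluded.

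## 2 The mixing condition

We work in lattice units on a torus of side $M$, with gauge group SU(N), $N\ge2$, and the plaquette action at coupling $\beta\geq 0$. Averages at θ = 0 are written $\langle\cdot\rangle_0$, and

$$
Z(\theta)=\langle e^{i\theta Q}\rangle_0,\qquad \langle F\rangle_\theta=\frac{\langle F e^{i\theta Q}\rangle_0}{Z(\theta)},\qquad Q=\sum_x q(x). \tag{1}
$$

The density $q(x)$ is the translate of a real, bounded, measurable, gauge invariant function of the links in $[-r,r]^4$. We assume that $Q$ is odd under a lattice reflection. One example is the clover density after finitely many integration steps of the gradient flow [11]. Another is the clover density after the exact flow, carried out inside a cube around $x$. The charge may or may not be an integer.

### Blocks

Fix an integer $\ell\ge r$ and let $M\ge500\,\ell$ be a multiple of $\ell$. Divide the lattice into closed cubes of side $\ell$, called blocks. Blocks that share a point are at distance one, so each block has 80 neighbors.

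For a set $X$ of blocks, $|X|$ is their number and $X_j$ is the set of blocks within distance $j$ of $X$. A function is *supported on* $X$ if it depends only on links in these blocks, and $\|F\|$ is its supremum norm. We assign each site to one block, using half-open cubes, and write $Q(X)$ for the charge of the sites assigned to $X$.

Let $E_X$ be the θ = 0 average over the links in the interior of $X$, with all other links fixed. Since $\ell\ge r$, the charge $Q(X)$ is supported on $X_1$, and $Q-Q(X_1)$ does not depend on the interior links of $X$.

### The condition

A *box* $B$ is a cube of $217^4$ blocks. For $Y\subset B$, let $\gamma_Y(\cdot|U)$ be the distribution under $E_B$ of those links of $Y$ that are interior to $B$. It depends on the links $U$ on the whole boundary of $B$. We require that, on average, only the part of the boundary next to $Y$ matters.

**Condition (C).** *For every set of blocks $Y\subset B$ there is a probability kernel $p_Y(\cdot|U)$, depending only on the links of $Y_1\setminus B$, such that*

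$$
\sup\, E_{B_3}\,\big\|\gamma_Y(\cdot|U)-p_Y(\cdot|U)\big\|_1\le\varepsilon,\qquad \varepsilon=2\times10^{-11}. \tag{2}
$$

*Here $\|\cdot\|_1$ is the total variation norm, and the supremum is over the boundary links of $B_3$.*

The condition involves neither θ nor $M$. The boundary links of $B$ are not arbitrary: they are generated by the theory itself inside the larger cube $B_3$. Approximate Markov properties of a related kind appear in [12].

We may take $p_Y$ to be covariant under gauge transformations with values in the center $\mathbb Z_N$. Indeed, $\gamma_Y$ and $E_{B_3}$ are covariant, so averaging $p_Y$ over these transformations preserves (2).

### Relation to exponential decay

The hypothesis of [10, Definition 2.3] reads as follows. In every cube, with any boundary links, take two functions bounded by one, each depending only on the plaquettes through one link. Their covariance is at most $K_1e^{-K_2d}$, where $d$ is the distance between the two links. This holds at small β [8, 10]. We check that it implies (C) for all large $\ell$.

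Let $p_Y$ be $\gamma_Y$ with all boundary links not belonging to $Y_1\setminus B$ set to the identity. There are $O(\ell^3)$ such links, each at distance at least $\ell$ from $Y$. Changing one of them, $e$, multiplies the measure by $h/E_Bh$. Here $h$ depends on the plaquettes through $e$ and lies between two positive constants.

Choose a cube $\Delta\subset B$ of side $\lfloor\ell/2\rfloor$ that contains these plaquettes, with $e$ at distance at least $\ell/5$ from $\partial\Delta\setminus\partial B$. Changing one link of $\partial\Delta\setminus\partial B$ changes $E_\Delta h$ by a bounded multiple of a covariance of the above type. Hence $E_\Delta h$ varies by $O(\ell^3e^{-c\ell})$ in all. Since $\Delta$ does not meet $Y$, the density of $\gamma_Y$ changes by a factor $1+O(\ell^3e^{-c\ell})$. Summing over $e$ bounds the left side of (2) by $O(\ell^6e^{-c\ell})$.

## 3 Yang-Mills theory with θ term

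The size of the topological fluctuations enters through two numbers defined at θ = 0,

$$
\bar q=\sup E_{B_3}|Q(B_1)|,\qquad q_3=\sup E_{b_2}|Q(b)|^3, \tag{3}
$$

where $b$ is a single block and the suprema are over boundary links. Both are finite. We put

$$
\theta_0=\frac{\varepsilon}{\bar q},\qquad \kappa=227^{-4},\qquad \sigma_0=\frac{\kappa}{2\,(227\,\ell)^2},\qquad m_0=\frac{\kappa}{442\,\ell}. \tag{4}
$$

**Theorem.** *Assume (C). The following statements hold for all real $|\theta|\le\theta_0$, uniformly in $M$. The functions $F$ and $G$ are bounded and supported on $X$ and $X'$, respectively.*

*(i) $Z(\theta)\neq0$, and $|\langle F\rangle_\theta|\le e^{\kappa|X|}\|F\|$.*

*(ii) Let $W$ be a normalized fundamental $R\times T$ Wilson loop with $RT\le M^2/2$. Alternatively, let $W$ be the product of two oppositely oriented, normalized Polyakov loops a distance $R\le M/2$ apart along an axis, with $T=M$. Then*

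$$
|\langle W\rangle_\theta|\le 2\exp\{(R+T)/\ell-\sigma_0RT\}. \tag{5}
$$

*(iii) If $X$ and $X'$ are at block distance $D$, then*

$$
|\langle FG\rangle_\theta-\langle F\rangle_\theta\langle G\rangle_\theta|\le3\,e^{\kappa(|X|+|X'|)}\,\|F\|\,\|G\|\,e^{-m_0\ell D}. \tag{6}
$$

*(iv) Local expectation values converge as $M\to\infty$. The limits are analytic in a complex neighborhood of $[-\theta_0,\theta_0]$, which does not depend on the observable.*

*(v) In this limit, with $\chi_t$ the topological susceptibility and $C$ an absolute constant,*

$$
|\langle q\rangle_\theta-i\chi_t\theta|\le C\,q_3\,\theta^2/\ell^4. \tag{7}
$$

*Moreover, $\chi_t>0$ unless $Q$ is almost everywhere constant on large lattices.*

The proof rests on an exact recursion for the unnormalized functional $L(F)=\langle Fe^{i\theta Q}\rangle_0$. Each step replaces an observable by one with smaller support, plus a small remainder. We prove (i) and (iv) here, (ii) and (iii) in Sec. 4, and (v) in Sec. 5.

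### Choice of the box

We first show that for every nonempty $X$ there is a box $B$ such that $Y=X\cap B$ satisfies

$$
|Y_1\setminus B|<|Y|. \tag{8}
$$

We average over the position of the box, as in the uniqueness criterion of Dobrushin and Shlosman [8]. Let $K=217$. Each block lies in $K^4$ boxes, so $\sum_B|Y|=K^4|X|$.

If two neighboring blocks differ in $j$ coordinates, the number of boxes containing the first but not the second is $K^4-(K-1)^jK^{4-j}\le jK^3$. The sum of $j$ over the 80 neighbors is 216. Therefore

$$
\sum_B|Y_1\setminus B|\le216\,K^3|X|<\sum_B|Y|,
$$

and (8) follows. We always take the lexicographically first such box, in coordinates centered at the origin. It depends only on $X$, and it meets $X$.

### One step

For any set $A$ of blocks define

$$
\mathcal S_AH=e^{-i\theta Q(A_1)}\,E_A\big[e^{i\theta Q(A_1)}H\big]. \tag{9}
$$

This operation enlarges the support of $H$ at most by $A_2$. Since $Q-Q(A_1)$ does not depend on the interior links of $A$, and θ is real,

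$$
L(HG)=L\big((\mathcal S_AH)\,G\big),\qquad \|\mathcal S_AH\|\le\sup E_A|H|. \tag{10}
$$

The first relation holds for every $G$ that does not depend on those links. The second allows us to use averages such as (2) and (3) in place of supremum norms.

Let $F$ be supported on $X\ne\emptyset$, and choose $B$ and $Y$ as in (8). Let $\mathcal PF$ be the result of integrating $F$ with the kernel $p_Y$, and put

$$
\mathcal RF=\mathcal S_{B_3}(F-\mathcal PF).
$$

By (10), for every $G$ that does not depend on the interior links of $B_3$,

$$
L(FG)=L\big((\mathcal PF)\,G\big)+L\big((\mathcal RF)\,G\big). \tag{11}
$$

The function $\mathcal PF$ has norm at most $\|F\|$. It is supported on $(X\setminus B)\cup(Y_1\setminus B)$, which has at most $|X|-1$ blocks by (8). The remainder $\mathcal RF$ is supported on $X\cup B_5$, which has at most $|X|+227^4=|X|+1/\kappa$ blocks.

To bound the remainder, write $Q(B_4)=Q(B_1)+Q'$. Neither $Q'$ nor $\mathcal PF$ depends on the interior links of $B$. Thus

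$$
\begin{aligned}
E_{B_3}\big[e^{i\theta Q(B_4)}(F-\mathcal PF)\big]
={}&E_{B_3}\big[e^{i\theta Q'}(E_BF-\mathcal PF)\big]\\
&+E_{B_3}\big[e^{i\theta Q'}\big(e^{i\theta Q(B_1)}-1\big)(F-\mathcal PF)\big].
\end{aligned}
$$

The first term is bounded by $\varepsilon\|F\|$ by (2), and the second by $2|\theta|\bar q\,\|F\|$. Hence

$$
\|\mathcal RF\|\le3\varepsilon\,\|F\|,\qquad 3\varepsilon<\kappa/6. \tag{12}
$$

Give the pair $(F,X)$ the weight $w=e^{\kappa|X|}\|F\|$. With the supports just assigned, the two new terms in (11) have total weight at most

$$
\big(e^{-\kappa}+e\,\kappa/6\big)\,w\le\rho\,w,\qquad \rho=e^{-\kappa/2}<1. \tag{13}
$$

### Iteration

We apply (11) with $G=1$ to every term whose assigned support is nonempty. Terms with empty support are constants and are set aside. After $n$ rounds,

$$
L(F)=c_nZ(\theta)+\sum_iL(F_i),\qquad \sum_ie^{\kappa|X^{(i)}|}\|F_i\|\le\rho^nw, \tag{14}
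$$

where $F_i$ is supported on $X^{(i)}$ and $c_n$ is the sum of the constants produced so far.

The total weight never increases, so $|c_n|\le w$. Also $|c_{n+1}-c_n|\le\rho^{n+1}w$, so $c_n$ has a limit $c_\infty$. Since $|L(F_i)|\le\|F_i\|$, we obtain $L(F)=c_\infty Z(\theta)$ for every bounded $F$.

If $Z(\theta)$ vanished, $L$ would vanish identically. This is impossible, because $L(e^{-i\theta Q})=1$. Hence $\langle F\rangle_\theta=c_\infty$, which proves (i). Inserting (i) in (14) gives

$$
|\langle F\rangle_\theta-c_n|\le\rho^n\,e^{\kappa|X|}\|F\|. \tag{15}
$$

Now let θ be complex and within a distance η of $[-\theta_0,\theta_0]$. The charges in one step are bounded independently of $M$, so the constant $3\varepsilon$ in (12) becomes $3\varepsilon+O(\eta)$. For small η this is still below $\kappa/6$. At fixed $M$ the functional $L$ remains bounded, so (13)–(15) continue to hold.

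For fixed $n$ and local $F$, the coefficient $c_n$ is an entire function of θ and is independent of $M$ once $M$ is large. The uniform bound (15) then proves (iv). The width η may depend on the cutoff, but the bounds at real θ do not use it.

## 4 Linear confinement and correlation length

### Wilson and Polyakov loops

We will show that $c_n=0$ for $F=W$ until the boxes of the recursion can cover the area of the loop. We use a center vortex argument of the kind familiar from [7, 13].

Let the loop lie in the (1,2) plane, and suppose that

$$
n\,(227\,\ell)^2<RT. \tag{16}
$$

Each constant contributing to $c_n$ has the form $\mathcal O_k\cdots\mathcal O_1W$ with $k\le n$, where each $\mathcal O_j$ is the operator $\mathcal P$ or $\mathcal R$ of some box $B^{(j)}$. The projection of $B^{(j)}_5$ on the (1,2) plane covers $(227\,\ell)^2$ plaquettes. By (16) and $RT\le M^2/2$, there are a plaquette $p$ inside the loop and a plaquette $p'$ outside it that lie in none of these projections. For the Polyakov loops, "inside" means the strip between them.

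Join $p$ to $p'$ by a path on the dual lattice of the plane. Multiply each link crossed by the path by $e^{\pm2\pi i/N}$, according to orientation, and do so at all values of $x_3$ and $x_4$. Call this map $\tau$. It changes only the plaquettes that project on $p$ or $p'$, and it multiplies $W$ by $\omega=e^{\pm2\pi i/N}\neq1$.

On each cube $B^{(j)}_5$ no plaquette is changed. A cube is simply connected, so $\tau$ acts there as a gauge transformation with values in $\mathbb Z_N$. The kernel $p_Y$ and the average $E_{B_3}$ are covariant, and $Q(B_4)$ is invariant. Hence $\tau$ commutes with every $\mathcal O_j$. A constant is unchanged by $\tau$, so

$$
\mathcal O_k\cdots\mathcal O_1W=\omega\,\mathcal O_k\cdots\mathcal O_1W=0.
$$

Thus $c_n=0$ whenever (16) holds. We take $n=\lceil RT/(227\,\ell)^2\rceil-1$ in (15). Since $\|W\|\le1$ and $W$ is supported on at most $2(R+T)/\ell+8$ blocks, we obtain (5).

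In particular, the static potential extracted from the Polyakov loop correlator obeys

$$
\liminf_{M\to\infty}\Big(-\frac1M\log|\langle W\rangle_\theta|\Big)\ge\sigma_0R-\frac1\ell\qquad\text{for all }R. \tag{17}
$$

Fundamental charges are therefore not screened at any distance.

### Glueball correlators

Each box meets the support to which it is applied, so one step extends the support by at most $216+5=221$ blocks. If $221\,n<D$, the function $G$ is a spectator in (11) during the first $n$ rounds applied to $F$. Subtracting the expansions of $\langle FG\rangle_\theta$ and $\langle F\rangle_\theta\langle G\rangle_\theta$ cancels $c_n$ and leaves

$$
\sum_i\big(\langle F_iG\rangle_\theta-\langle F_i\rangle_\theta\langle G\rangle_\theta\big).
$$

By (i) and (14) this is bounded by $2\rho^ne^{\kappa(|X|+|X'|)}\|F\|\|G\|$. The choice $n=\lceil D/221\rceil-1$ gives (6). For $D=0$, (6) follows directly from (i).

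### Larger angles

The area law can be continued beyond $\theta_0$ by the subharmonicity method of Penrose and Lebowitz [14]. Let $\Omega$ be a complex domain containing 0. Suppose that, for large $M$, $Z(\theta)\ne0$ and $|\langle W\rangle_\theta|\le Ae^{A(R+T)}$ on $\Omega$, with $A$ uniform on compact sets. The second assumption says that the partition function with a source $1+zW$ has no zeros for $|z|<A^{-1}e^{-A(R+T)}$.

We have seen that (15), and therefore (5), holds on a small complex disc around 0. The two-constants theorem then gives an area law at every point of $\Omega$, with $\sigma_0$ multiplied by a positive harmonic measure. Confinement can thus end only where the partition function, with or without this source, develops zeros.

## 5 Free energy

Put $f_M(\theta)=-M^{-4}\log Z(\theta)$. This function is even by reflection symmetry, and $\langle q\rangle_\theta=if_M'(\theta)$. By (iv) it converges to an analytic function $f$, with $f''(0)=\chi_t$. To prove (7), it suffices to bound $f_M'''$.

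Let $H$ be a product of $k\le3$ block charges $Q(b)$, and let $A$ be the union of the corresponding sets $b_2$. By Hölder's inequality and (10), $\|\mathcal S_AH\|\le q_3^{k/3}$. The function $\mathcal S_AH$ is supported on at most $3\cdot9^4$ blocks. Applying (i) gives

$$
|\langle H\rangle_\theta|\le C\,q_3^{k/3}.
$$

Take two such products with $k+k'\le3$, whose blocks are at distance $D$. If $D>10$, we replace both by their images under (9) and use (6). Otherwise we use the last bound. In either case their covariance is at most $Cq_3^{(k+k')/3}e^{-cD}$, with $C$ and $c>0$ absolute.

Among three blocks with largest mutual distance $D$, one is at distance at least $D/2$ from both others. Call its charge $H_1$. In the notation of connected correlators,

$$
\langle H_1;H_2;H_3\rangle=\langle H_1;H_2H_3\rangle-\langle H_1;H_2\rangle\langle H_3\rangle-\langle H_1;H_3\rangle\langle H_2\rangle .
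$$

This is bounded by $Cq_3e^{-cD/2}$. Summing over the three blocks gives $|f_M'''|\le Cq_3/\ell^4$, and Taylor's theorem gives (7).

The positivity of $\chi_t$ follows from a standard conditional variance argument. If $Q$ is not constant, it depends on some link. Choose translates $e_i$ of this link with positive density, so far apart that no plaquette and no $q(x)$ involves two of them. Given all other links, the $e_i$ are independent and $Q$ is a sum of functions of one $e_i$ each. Therefore

$$
\langle Q^2\rangle_0\ge\sum_i\langle\mathrm{Var}_{e_i}Q\rangle_0 .
$$

Each term is positive for the Haar measure. It involves a fixed number of links, whose joint density is bounded below uniformly in $M$. Hence $\chi_t>0$, which completes the proof of the theorem.

The CP-odd condensate $\langle q\rangle_\theta$ is thus nonzero in infinite volume for small θ ≠ 0. The scenario of [2] requires it to vanish.

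## 6 Running coupling

The evidence in [2] is that the flow coupling, which is proportional to $t^2\langle E(t)\rangle_\theta$, falls to zero as $|\theta|$ grows. It is fitted by

$$
\alpha_V(\theta,\mu)=\alpha_V(\mu)\big[1-\alpha_V(\mu)\,(D/\lambda)\,\theta^2\big]^\lambda,\qquad D\approx0.10,\quad\lambda\approx0.75, \tag{18}
$$

and the zero is interpreted as total screening.

After finitely many integration steps, the energy density $E(t)$ is a bounded local observable. By (iv), $\langle E(t)\rangle_\theta$ is analytic on $[-\theta_0,\theta_0]$ at every flow time. It is positive at θ = 0, so it cannot vanish on an interval. Nor can it have the branch point of (18), which enters this interval once $\alpha_V(\mu)$ is large.

An isolated zero, on the other hand, does not signal screening. Consider $|Q|$, the continuum lower bound on the action in units of $8\pi^2$. It is nonnegative, convex and increasing in the modulus of the charge. Assume (C) and $\chi_t>0$, and put $\theta=x/\sqrt{\chi_tM^4}$. The bound on $f_M'''$ gives $Z(\theta)\to e^{-x^2/2}$. Hence $Q/\sqrt{\chi_tM^4}$ becomes a standard Gaussian variable at θ = 0. Its second moment is bounded, so we may pass to the limit in the averages:

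$$
\lim_{M\to\infty}\frac{\langle|Q|\rangle_\theta}{\langle|Q|\rangle_0}
=e^{x^2/2}\int_0^\infty y\,e^{-y^2/2}\cos(xy)\,dy
=1-\sum_{n\ge1}\frac{x^{2n}}{2^n\,n!\,(2n-1)}\equiv\Phi(x). \tag{19}
$$

The function $\Phi$ changes sign at $|x|\approx1.31$. The average of a positive observable therefore passes through zero at an arbitrarily small θ, while (5) holds. Furthermore,

$$
\Phi(x)=1-\frac{x^2}2-\frac{x^4}{24}+O(x^6)=\Big(1-\frac23x^2\Big)^{3/4}+O(x^6), \tag{20}
$$

which has the form (18) with exactly $\lambda=3/4$.

This suggests a reading of the data, which is a model and not part of our proof. Suppose the flowed field is locally self-dual or anti-self-dual, so that $E=8\pi^2|q_t|$, and that $q_t$ and $Q$ are jointly Gaussian. Then $\alpha_V(\theta,\mu)/\alpha_V(\mu)=\Phi(\chi_t\theta/s)$, where $s=\sqrt{\pi/2}\,\langle E\rangle_0/8\pi^2$. The θ = 0 values $\sqrt{t_0}\,\Lambda_{GF}=0.475$ and $\sqrt{t_0}\,\chi_t^{1/4}=0.162$ of [2] put the zero at $|\theta|\approx13\,t_0/t$. At $t/a^2=100$ this is 0.42, compared with 0.43 from (18). The two expressions depend differently on $t$, so the agreement is only indicative.

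## 7 Summary and outlook

A mixing condition in one box at θ = 0 forces SU(N) lattice gauge theory to confine and to cluster for $|\theta|\le\theta_0$, and to violate CP at small θ ≠ 0. In particular, Chatterjee's hypothesis implies confinement in the θ vacuum. The mechanism of [2] can operate at a given coupling only if (C) fails there at every scale $\ell$.

The estimates are uniform in the lattice spacing $a$. If (C) holds at a fixed physical length $a\ell$ as $a\to0$, and $\bar q$ stays bounded, then $\theta_0$, $\sigma_0/a^2$ and $m_0/a$ all stay bounded away from zero. If in addition $q_3$ stays bounded and $\chi_t/a^4$ has a positive limit, (7) shows that CP violation survives as well. These inputs all concern the theory with a positive weight.

We have not proved them at weak coupling. That would include a proof of the lattice mass gap at θ = 0. Our constants are very small and far from optimal, so the theorem says nothing quantitative about angles of order one. Dynamical quarks, which break the center symmetry used in Sec. 4, remain to be included.
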